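\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\I}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}

\title{The energy cascade in a chain of rotors forced at one end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hamiltonian chain of $N$ rotors is driven by white noise that acts on the first rotor alone. There is no friction and no small parameter. We determine how much energy passes through each of the first three bonds. For every $N$ and every initial condition, almost surely, the largest speed of the $k$-th rotor up to time $t$ is $t^{2^{-k}+o(1)}$ for $k\le4$, and no later rotor exceeds $t^{1/16+o(1)}$. Thus each of these bonds takes a square root of the energy. The proof combines occupation time estimates, which rest on Liouville's theorem, with a normal form in which the velocity of the forced rotor is complex.
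\end{abstract}

\section{Introduction}

The rate at which a nonlinear Hamiltonian system passes energy from one degree of freedom to the next is the basic unknown in the microscopic theory of heat conduction \cite{BLR}. In chains of rotors and of strongly pinned oscillators this rate is governed by one effect: a fast particle decouples from its neighbors. The effect has been studied in three settings.

(a) \emph{Chains with dissipation.} Decoupling slows down the convergence to a steady state, see \cite{HM} for oscillators and \cite{CEP,CE} for three and four rotors. Bounds on the rate at which a damped deterministic chain loses energy were proved in \cite{CEW,DLS}.

(b) \emph{Isolated chains.} De Roeck and Huveneers \cite{DH} showed that the energy current of a rotor chain in equilibrium is a time derivative to all orders in the coupling.

(c) \emph{Systems whose energy can grow.} Hairer \cite{Ha} determined when two oscillators, one of which is forced but not damped, have a steady state. For two noisy rotors with friction on only one of them, Dolgopyat, Fayad, Koralov and Yan \cite{DFKY} proved that the rescaled speed of the undamped rotor converges to a reflected Brownian motion. So the interaction is invisible on the scale $\sqrt t$. They proposed the study of larger systems in which only some of the particles are forced or damped.

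The last result leaves open how much energy the interaction does transfer, and how far. We take up this question for a chain of arbitrary length with a single source of noise. To our knowledge, the growth rate has not been determined before for any unforced rotor in a chain of three or more.

Here is the picture behind the answer. Two neighbors exchange momentum effectively only while their velocities are close. The first velocity is nearly a Brownian motion, so it stays close to the second for a total time $t^{1/2}$. The second velocity diffuses on this clock and reaches $t^{1/4}$. A portion $t^{1/4}$ of the clock is spent close to the third velocity, which therefore reaches $t^{1/8}$, and so on. The first step of this picture is familiar from the random walk on a comb \cite{Be}, and from Clark's theorem on the force exerted on a single kinetic particle by a periodic potential \cite{Cl}.

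In a chain there are two serious obstacles. Rotors that are not neighbors also resonate. Moreover, while the first rotor is fast, the others evolve almost deterministically for times comparable to $t$, under a dynamics whose ergodic properties are unknown. During such long intervals even a very weak resonance can act.

We now state the results. Let $N\ge2$, and let $V_1,\dots,V_{N-1}$ be nonconstant real trigonometric polynomials. The standard rotor chain has $V_j=-\cos$. On $\R^N\times\mathbb T^N$ put
\[
H(r,\theta)=\frac12\sum_{j=1}^Nr_j^2+\sum_{j=1}^{N-1}V_j(\theta_j-\theta_{j+1}),
\]
and consider the system
\begin{equation}\label{eq:system}
d\theta_j=r_j\,dt,\qquad dr_j=-\partial_{\theta_j}H\,dt+\delta_{j1}\,dW(t),\qquad 1\le j\le N,
\end{equation}
where $W$ is a one-dimensional Brownian motion.

\begin{theorem}\label{thm:main}
For every initial condition, almost surely, as $t\to\infty$,
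\[
\max_{s\le t}|r_k(s)|=t^{2^{-k}+o(1)}\quad\text{for }k\le\min(N,4),\qquad
\max_{s\le t}|r_k(s)|\le t^{1/16+o(1)}\quad\text{for }k>4.
\]
\end{theorem}

Thus the energy injected is of order $t$, while the largest energies found beyond the first, second and third bond are $t^{1/2+o(1)}$, $t^{1/4+o(1)}$ and $t^{1/8+o(1)}$. Since $d\sum_jr_j=dW$, we also get $r_1(t)=W(t)+O(t^{1/4+\e})$. The clocks in the picture above are described by our second theorem. For $j<N$, let $\tau_j(t)$ be the measure of the set of times $s\le t$ at which $|r_i(s)-r_{i+1}(s)|\le1$ for all $i\le j$.

\begin{theorem}\label{thm:sync}
For every initial condition, almost surely, $\tau_j(t)=O(t^{2^{-j}}\log t)$ for all $j<N$, and $\tau_j(t)=t^{2^{-j}+o(1)}$ for $j\le\min(N-1,3)$.
\end{theorem}

In particular the first four rotors keep resynchronizing, although the mean energy grows linearly and a Brownian motion in their three relative velocities would be transient. For $N\le5$ the whole relative motion is recurrent (Corollary~\ref{cor:rec}).

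These results have three limitations. We do not determine the exponents for $k\ge5$, and we do not claim that they equal $2^{-k}$. From that depth on, our bound on the resonances between distant rotors exceeds the contribution of neighbors. We obtain exponents and not limit laws. Finally, the proof uses the invariance of volume, so it does not cover friction and does not contain the theorem of \cite{DFKY}.

\medskip\noindent\textbf{Plan of the paper.}
Section~\ref{sec:mart} contains the basic estimate: the time integral of a derivative in $r_1$ is no larger than a martingale. In Section~\ref{sec:occ} we use it to bound the time spent near resonances. In Section~\ref{sec:exp} we construct approximate integrals of motion. The resonances that involve the forced rotor are avoided by moving $r_1$ into the upper half-plane. Section~\ref{sec:upper} gives the upper bounds. For the lower bounds we must exclude a drift that keeps neighboring velocities apart. This is done in Section~\ref{sec:approx}, with no information on the motion of the distant rotors. The theorems are proved in Section~\ref{sec:proof}.

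\section{A martingale estimate}\label{sec:mart}

We first fix notation. We may assume that each $V_j$ has mean zero. Put $V_0=V_N=V_{N+1}=0$ and $r_{N+1}=\theta_{N+1}=0$. The variables $u_j=r_j-r_{j+1}$ and $\ph_j=\theta_j-\theta_{j+1}$, $1\le j\le N$, are global coordinates. Those with $j<N$ are called \emph{relative}, and they form a Markov process by themselves. Write $\partial=\partial_{r_1}=\partial_{u_1}$. The solution $X(s)$ of \eqref{eq:system} has generator
\[
L=A+\tfrac12\partial^2,\qquad A=\sum_ju_j\partial_{\ph_j}+\sum_j(V'_{j-1}-2V'_j+V'_{j+1})\partial_{u_j},
\]
where $V_j$ is evaluated at $\ph_j$. Lebesgue measure is invariant. With $\partial_{u_0}=0$,
\begin{equation}\label{eq:brackets}
[\partial_{u_j},A]=\partial_{\ph_j},\qquad[\partial_{\ph_j},A]=V_j''\,(\partial_{u_{j-1}}-2\partial_{u_j}+\partial_{u_{j+1}}).
\end{equation}
Further brackets with $\partial_{\ph_j}$ replace $V_j''$ by its derivatives, and for $j<N$ these functions have no common zero. So $\partial$ and the iterated brackets of $\partial$ and $A$ span every tangent space. By H\"ormander's theorem \cite{Ho}, $L$ and $L^*$ are hypoelliptic and the transition probabilities have densities. The same holds for the relative process.

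Until the end of Section~\ref{sec:proof}, $X(0)$ has a bounded, compactly supported density, and $t$ is a large integer. Test functions may depend on $t$. We write $\jb x=(1+|x|^2)^{1/2}$ and
\[
\I[g]=\int_0^tg(X(s))\,ds,\qquad\|g\|=\max_{s\le t}|g(X(s))|,\qquad\rho_k=\max_{k\le j\le N}\|\jb{r_j}\|.
\]
An event holds \emph{with high probability} (w.h.p.) if it fails with probability $O(t^{-c})$ for some $c>0$. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $t$, nor, unless we say so, on the scales $K$, $\ell$ and $a$ introduced below.

The next lemma is a form of the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}; see \cite{Tr} for the nonsymmetric case.

\begin{lemma}\label{lem:LZ}
Let $G$ and $\partial G$ be real and continuous, with $|G|\le(t+|r|)^{C}$. With probability $1-O(1/t)$, for all integers $s\le t$,
\[
\Big|\int_0^sG(X)\,dW\Big|+\Big|\int_0^s\partial G(X(v))\,dv\Big|\le C_N\sqrt{(1+\I[G^2])\log t},
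\]
where $C_N$ depends only on $N$.
\end{lemma}

\begin{proof}
The forces are bounded, so $\|r\|\le t^2$ with probability $1-O(1/t)$. We may therefore assume that $G$ has compact support. Let $B_s=\int_0^sG\,dW+\int_0^s\partial G\,dv$ and $Q_s=\int_0^sG^2dv$. Suppose first that $G$ is smooth, and let $X^\lambda$ solve \eqref{eq:system} with the additional drift $\lambda G$ in $r_1$. By Girsanov's theorem, for $f\ge0$,
\[
\int\E_x\big[e^{\lambda B_s-\lambda^2Q_s/2}f(X(s))\big]dx
=\int\E_x\big[e^{\lambda\int_0^s\partial G(X^\lambda)dv}f(X^\lambda(s))\big]dx=\int f\,dx,
\]
because the second exponential is the Jacobian of $x\mapsto X^\lambda(s)$. For general $G$, mollification and Fatou's lemma show that the left side is at most $\int f\,dx$.

Take for $f$ the indicator of $\{|r|\le t^2\}$, and let $y=(2N+3)\log t$. The event that $\|r\|\le t^2$ and $\lambda B_s-\lambda^2Q_s/2>y$ has probability $O(t^{-3})$. The same is true with $\int_0^sG\,dW$ in place of $B_s$. Take a union over $s$ and over $\lambda=\pm2^{-i}\sqrt y$, $0\le i\lesssim\log t$, and choose $2^i$ comparable to $(1+\I[G^2])^{1/2}$.
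\end{proof}

Together with It\^o's formula, the lemma shows that if $LF=\partial G+h$, then w.h.p., for all integers $s\le t$,
\begin{equation}\label{eq:ito}
\Big|F(X(s))-F(X(0))-\int_0^sh\,dv\Big|\lesssim\sqrt{(1+\I[G^2+(\partial F)^2])\log t}.
\end{equation}
The polynomial bounds will be evident in all applications. Each statement below uses the lemma at most $O(\log t)$ times.

\section{Time spent near resonances}\label{sec:occ}

For $i<N$ choose an open arc $J_i$ on whose closure $V_i''\ne0$, and let $J_N$ be any arc. Let $\zeta^{(i)}(\ph_i,u_i)\in[0,1]$ be smooth, supported in $J_i\times(-1,1)$, and equal to $1$ on $J_i'\times[-\frac12,\frac12]$ for a smaller arc $J_i'$. Put
\[
\zeta_j=\prod_{i\le j}\zeta^{(i)},\qquad\kappa_j=\prod_{i\le j}\jb{u_i}^{-2},\qquad T_j=\I[\kappa_j].
\]
Thus $\zeta_j\lesssim\kappa_j$ and $T_0=t$. The main result of this section holds at every depth.

\begin{proposition}\label{prop:occ}
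For $1\le j\le N$, w.h.p.,
\[
T_j\lesssim\I[\zeta_j]+\log t,\qquad T_j\lesssim t^{2^{-j}}\log t,\qquad T_{j-1}\lesssim\|\jb{r_j}\|^2\log t .
\]
\end{proposition}

A \emph{weight} is a smooth function $\omega(u)$ with $0<\omega\le(t+|u|)^C$ and $|\nabla\omega|+|\nabla^2\omega|\lesssim\omega$. We first show that on the set $O_j=\{\ph_i\in J_i,\ |u_i|<1\text{ for }i<j\}$ the noise reaches the $j$-th bond, uniformly in the remaining variables.

\begin{lemma}\label{lem:fields}
There are smooth vector fields $E_j=\partial_{u_j}+e_j$ and $\tilde E_j=\partial_{\ph_j}+\tilde e_j$ on $O_j$ with the following properties.

(i) The fields $e_j$ and $\tilde e_j$ have components only along $(\ph_i,u_i)$, $i>j$. They are bounded with all derivatives, and $|e_j|+|\nabla e_j|\lesssim\jb{u_j}^{-2}$.

(ii) Let $b,\tilde b$ be smooth and supported in $O_j$, and let them and their derivatives up to order two be $O(\mu)$ for a weight $\mu$. Then w.h.p.
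\[
\big|\I[\dv(bE_j+\tilde b\tilde E_j)]\big|\lesssim\|\mu\|+\sqrt{(1+\I[\mu^2])\log t}.
\]
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the flow of $A$. For $|s|\le1$ it changes the velocities by $O(1)$, and all its derivatives are bounded. Put $Y_s=(d\Phi_s)^{-1}\partial_{u_1}$. For small $\tau$ and a polynomial $\alpha$ of degree less than $2j$, consider the vector $\int_0^\tau\alpha(s/\tau)Y_s(x)\,ds$. It is the initial value $(\xi(0),\dot\xi(0))$ of the solution of the variational equation
\[
\ddot\xi_i=V''_{i-1}\xi_{i-1}-2V''_i\xi_i+V''_{i+1}\xi_{i+1}-\delta_{i1}\alpha(s/\tau),\qquad\xi(\tau)=\dot\xi(\tau)=0,
\]
along $\Phi_s(x)$. Write $\xi_i(\tau\sigma)=\tau^{2i}y_i(\sigma)$. As $\tau\to0$, uniformly in $x\in O_j$, the first $j$ equations tend to
\[
y_1''=-\alpha,\qquad y_i''=V''_{i-1}(\ph_{i-1}(0))\,y_{i-1}\quad(2\le i\le j).
\]
For the limit system, the Cauchy data at $0$ are the moments $\int_0^1\sigma^l\alpha\,d\sigma$, $0\le l<2j$, times factors bounded away from zero. So for a fixed small $\tau$ the map $\alpha\mapsto(\xi_i(0),\dot\xi_i(0))_{i\le j}$ is uniformly invertible on $O_j$. Prescribing these components defines $E_j$ and $\tilde E_j$. The corresponding polynomials $\alpha$ are bounded with all their derivatives in $x$.

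For $E_j$ we have $\xi_j(0)=\xi_j(\tau)=0$. Let $U(s)$ be the fundamental matrix of the homogeneous equations with $i>j$. Then
\[
e_j=-\int_0^\tau V_j''(\ph_j(s))\,\xi_j(s)\,U(s)^{-1}\partial_{u_{j+1}}\,ds,\qquad
\frac d{ds}U^{-1}\partial_{u_{j+1}}=-U^{-1}\partial_{\ph_{j+1}}.
\]
Hence $e_j$ and $\nabla e_j$ are sums of integrals $\int_0^\tau q(\ph_j(s))h(s)\,ds$, where $q$ is a trigonometric polynomial of mean zero, $h$ is bounded in $C^2$, and $h(0)=h(\tau)=0$. Since $\dot\ph_j=u_j$ and $\dot u_j=O(1)$, two integrations by parts give the bound $O(u_j^{-2})$ for large $|u_j|$. This proves (i).

The field in (ii) has the form $\int_0^\tau b_sY_s\,ds$, and each $Y_s$ is divergence free. With $G_s=b_s\circ\Phi_{-s}$, its divergence is
\[
\int_0^\tau(\partial G_s)\circ\Phi_s\,ds=\partial G+AF,\qquad G=\int_0^\tau G_s\,ds,\quad F=\int_0^\tau\!\!\int_0^s(\partial G_s)\circ\Phi_v\,dv\,ds.
\]
Here $|G|+|F|+|\partial F|\lesssim\mu$, and (ii) follows from \eqref{eq:ito}.
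\end{proof}

The next lemma integrates out one bond. Write $z_j=(u_{j+1},\dots,u_N)$.

\begin{lemma}\label{lem:transport}
Let $g(u_j,z_j)$, $\omega(z_j)$ and $\Lambda(z_j)\ge1$ be weights such that
\[
\int_{|v|\ge x}g(v,z_j)\,dv\lesssim\frac{\omega\Lambda}{\Lambda+x}\qquad\text{for all }x\ge0.
\]
Then w.h.p.\ $\I[\kappa_{j-1}g]\lesssim\I[\zeta_j\omega]+(1+\|\omega\Lambda\|)\log t$.
\end{lemma}

\begin{proof}
We use induction on $j$. After adding $\omega\Lambda/(\Lambda^2+u_j^2)$ to $g$, we may assume that $g$ dominates this function. Since $g$ is a weight, $g\lesssim\omega$. The case $j-1$, applied to $\jb{u_{j-1}}^{-2}g$, gives
\begin{equation}\label{eq:ind}
\I[\kappa_{j-1}g]\lesssim\I[\zeta_{j-1}g]+(1+\|\omega\|)\log t.
\end{equation}
For $j=1$ this is trivial. For $\pm u_j>0$ put
\[
b=\mp\exp\Big(C_1\int_{|u_j|}^\infty\jb v^{-2}dv\Big)\int_{|u_j|}^\infty g(\pm v,z_j)\,dv,
\]
and multiply $b$ by a smooth function of $u_j$ that vanishes near $0$ and equals $1$ for $|u_j|\ge\frac14$. In the latter region $\partial_{u_j}b\ge g+C_1\jb{u_j}^{-2}|b|$, and $|\nabla_{z_j}b|\le C|b|$ with $C$ independent of $C_1$. By Lemma~\ref{lem:fields}(i), for large $C_1$ there is $C_2$ such that
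\[
\dv(\zeta_{j-1}bE_j)\ge\zeta_{j-1}\big(g-C_2\,\omega\,\mathbf 1_{|u_j|\le1/4}\big).
\]
Let $c(u_j)\ge0$ be smooth, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. For a smooth function $\beta(\ph_j)$,
\[
\dv(\zeta_{j-1}c\,\omega\beta\tilde E_j)\ge\zeta_{j-1}c\,\omega\,(\beta'-C_3|\beta|).
\]
Choose $\beta$ to solve $\beta'=C_2+C_3\jb\beta$ outside $J_j'$. The sum of the two divergences is then at least $\zeta_{j-1}g-C\zeta_j\omega$. Lemma~\ref{lem:fields}(ii) applies with
\[
\mu^2=\kappa_{j-1}\,\omega^2\Lambda^2/(\Lambda^2+u_j^2)\le\omega\Lambda\,\kappa_{j-1}g,
\]
and yields
\[
\I[\zeta_{j-1}g]\lesssim\I[\zeta_j\omega]+\|\omega\|+\sqrt{(1+\|\omega\Lambda\|\,\I[\kappa_{j-1}g])\log t}.
\]
Insert this in \eqref{eq:ind} and absorb $\I[\kappa_{j-1}g]$ into the left side.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:occ}]
The first bound is Lemma~\ref{lem:transport} with $g=\jb{u_j}^{-2}$. For $b=\sinh(C_1\arctan u_j)$ and large $C_1$ we have $\dv(\zeta_{j-1}bE_j)\ge\zeta_{j-1}\jb{u_j}^{-2}$. Lemma~\ref{lem:fields} and \eqref{eq:ind} give
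\begin{equation}\label{eq:tanaka}
T_j\lesssim\sqrt{T_{j-1}\log t}+\log t,
\end{equation}
and the second bound follows by induction. Finally, $r_j=u_j+\dots+u_N$, so
\[
\dv(\zeta_{j-1}r_jE_j)=\zeta_{j-1}+O(\jb{r_j}\kappa_j).
\]
Lemma~\ref{lem:fields}, the first bound and \eqref{eq:tanaka} give $T_{j-1}\lesssim\|\jb{r_j}\|(\sqrt{T_{j-1}\log t}+\log t)$. This implies the third bound.
\end{proof}

We also need resonances of higher order. Let $M'$ be a large fixed integer, chosen in Section~\ref{sec:exp}. For $j<N$ let $\mathcal N_j$ be the set of $\nu\in\mathbb Z^{N-1}$ with $|\nu|_\infty\le M'$ whose first nonzero entry is $\nu_j$. The weight
\[
d_j=\Big(\sum_{\nu\in\mathcal N_j}\jb{\nu\cdot u}^{-2}\Big)^{-1/2}\asymp1+\min_{\nu\in\mathcal N_j}|\nu\cdot u|
\]
depends only on $(u_j,z_j)$, and $d_j\lesssim\jb{u_j}\lesssim d_j+|z_j|$. We shall treat two cases $m\in\{2,3\}$, $m\le N$, together. Put $d=1$ if $m=2$ and $d=d_2$ if $m=3$. For $1\le\ell\le t$ let
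\[
\mu_\ell=\frac1{\ell+d}\Big(\frac1{d_1}+\frac{\ell}{\ell^2+|u_1|}\Big),\qquad\text{so that}\quad\mu_1\asymp\frac1{d_1d}.
\]

\begin{corollary}\label{cor:mu}
For every weight $\omega(u_m,\dots,u_N)\lesssim1$, w.h.p.,
\[
\I[\mu_\ell^2\,\omega]\lesssim\ell^{-1}\I[\kappa_{m-1}\omega]+\rho_m\log t.
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:transport} with $j=1$, with $\omega/(\ell+d)^2$ in place of $\omega$, and with $\Lambda=\ell^2+\jb{z_1}$. Since $\|\Lambda/(\ell+d)^2\|\lesssim\rho_m$, we get the bound $\I[\kappa_1\omega/(\ell+d)^2]+\rho_m\log t$. This suffices for $m=2$. For $m=3$, apply the lemma again with $j=2$, with $\omega/\ell$, and with $\Lambda=\ell+\jb{z_2}$.
\end{proof}

\section{Expansions}\label{sec:exp}

In this section $r_1$, and hence $u_1$, is complex, and all other variables are real. A function is called \emph{holomorphic} if it is smooth in all variables and holomorphic in $r_1$. The weight $d_1$ is evaluated at $\re u$. We write $Df=|\partial f|+|\partial_{\theta_1}f|$.

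\begin{proposition}\label{prop:P}
Fix $n\ge1$. If $M'$ and $C_0$ are large enough, then for every $K\ge1$ there are functions $P_1,\dots,P_N$, holomorphic for $\im r_1>0$, with the following properties on $\{\im r_1\ge K\}$.

(a) $P_k-r_k$ depends only on the relative variables, and
\[
|P_k-r_k|\lesssim K,\qquad|\nabla P_k|\lesssim1,\qquad|AP_k|\lesssim K^{-2n}.
\]

(b) For $k\ge2$, $DP_k\lesssim1/|u_1|$. For $k\ge m$, $DP_k+K^{2n}|\partial AP_k|\lesssim K/(d_1d)$.

(c) For $k\ge4$ there is a function $P_k^+$ of the rotors $4,\dots,N$, satisfying (a) for the chain formed by these rotors, such that wherever $d_2\ge C_0K$,
\[
DP_k\lesssim K^2/(d_1d_2d_3),\qquad|P_k-P_k^+|\lesssim K^2/d_3.
\]
\end{proposition}

A resonant normal form with smooth cutoffs, combined with functions that are invariant under resonant moves, was used in \cite{DH}. The new features here are the product bounds and the treatment of the resonances that involve $r_1$. The latter follows the idea of Landau's prescription in plasma physics \cite{La}.

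\subsection{Approximate integrals}

Let $\chi_0$ be smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Given a finite set $\mathcal S\subset\R^N\setminus\{0\}$ and constants $1\ll L_1\ll\dots\ll L_N$, define
\[
\Pi^{\mathcal S}=\Pi^{(N)}\circ\dots\circ\Pi^{(1)},\qquad\Pi^{(i)}(r)=r-\sum_{\dim E=i}\chi_0(|\pr_Er|/L_i)\pr_Er.
\]
Here $E$ runs over the subspaces spanned by elements of $\mathcal S$, and $\pr_E$ is the orthogonal projection. The map $\Pi^{\mathcal S}-\mathrm{id}$ is bounded with all derivatives. It takes values in the span of $\mathcal S$ and depends only on the projection of $r$ onto this span.

\begin{lemma}\label{lem:flat}
If $v\in\mathcal S$ and $|v\cdot r|\le1$, then $v\cdot\nabla\Pi^{\mathcal S}(r)=0$. There is $C$ such that, if a subspace $E_0$ contains every $v\in\mathcal S$ with $|v\cdot r|\le C$, then $\Pi^{\mathcal S}=\Pi^{\mathcal S\cap E_0}$ near $r$.
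\end{lemma}

\begin{proof}
Let $r^i$ be the image of $r$ under the first $i$ maps, so that $|r^i-r|=O(L_i)$. Call a subspace $E$ of dimension $i$ \emph{active} if $|\pr_Er^{i-1}|\le2L_i$, and \emph{full} if $|\pr_Er^{i-1}|<L_i$. Only active subspaces contribute near $r$, and they are spanned by vectors with $|v\cdot r|\le C$. This gives the second claim.

If $|v\cdot r|\le1$, the line $\R v$ is full. Let $E$ be a full subspace of the largest dimension $i$. Then $E$ contains every active subspace of dimension at most $i$. Otherwise we could add to $E$ a generator of such a subspace, and the projection of $r^i$ onto the resulting space would be $O(L_i)<L_{i+1}$. In particular $v\in E$, and near $r$ the composition of the first $i$ maps is $\pr_{E^\perp}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
\textbf{1.} Let $M=n\max_j\deg V_j$. Let $\mathcal S$ consist of the vectors $v$ such that $v\cdot r=\nu\cdot u$ for some $\nu\in\mathbb Z^{N-1}\setminus\{0\}$ with $\nu_1=0$ and $|\nu|_\infty\le M$. Put $\Pi(r)=K\Pi^{\mathcal S}(r/K)$. Then $\Pi_1=r_1$, and the other components do not depend on $r_1$. Define
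\[
\delta_\nu=\frac1{\nu\cdot u}\quad(\nu_1\ne0),\qquad\delta_\nu=\frac{1-\chi_0(2\nu\cdot u/K)}{\nu\cdot u}\quad(\nu_1=0,\ \nu\neq0),\qquad\delta_0=0.
\]
On $\{\im r_1\ge K\}$ we have $|\partial_r^\alpha\delta_\nu|\lesssim K^{-|\alpha|}/(K+|\nu\cdot u|)$.

Write $H=H_0+V$ with $H_0=|r|^2/2$, and normalize the Poisson bracket by $Af=\{f,H\}$. For a formal series $S=\sum_{l\ge1}\epsilon^lS_l$ let $\mathcal T=\exp\{\,\cdot\,,S\}$. The coefficient of $\epsilon^l$ in $\mathcal T^{-1}(H_0+\epsilon V)$ is $Z_l=Q_l-\{H_0,S_l\}$, where $Q_1=V$ and $Q_l$ is determined by $S_1,\dots,S_{l-1}$. In terms of Fourier coefficients in $\ph$, set $S_{l,\nu}=i\delta_\nu Q_{l,\nu}$. Then $Z_{l,\nu}=(1-(\nu\cdot u)\delta_\nu)Q_{l,\nu}$ vanishes unless $\nu_1=0$ and $|\nu\cdot u|\le K$. By Lemma~\ref{lem:flat}, $\{\Pi_k,Z_l\}=0$ for $l\le n$.

Let $P_{k,l}$ be the coefficient of $\epsilon^l$ in $\mathcal T\Pi_k$, and let $P_k=\sum_{l=0}^nP_{k,l}$. Since $\mathcal T$ preserves brackets, $\{P_{k,l},H_0\}+\{P_{k,l-1},V\}=0$ for $1\le l\le n$. Therefore
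\begin{equation}\label{eq:rem}
AP_k=\{P_{k,n},V\}.
\end{equation}

\textbf{2.} For a set of bonds $B\subset\{1,\dots,N-1\}$ put
\[
\sigma_B=\max_{\mathcal B}\prod_{\nu\in\mathcal B}\frac K{K+|\nu\cdot u|},\qquad\sigma_\emptyset=1,
\]
where $\mathcal B$ runs over the bases of $\R^B$ made of integer vectors with $|\nu|_\infty\le M$. We have $\sigma_B\sigma_{B'}\le\sigma_{B\cup B'}$, and
\begin{equation}\label{eq:sigma}
\sigma_B\lesssim\frac K{K+|u_i|}\quad\text{if }i\in B,\qquad\sigma_B\lesssim\frac{K^j}{d_1\cdots d_j}\quad\text{if }\{1,\dots,j\}\subset B.
\end{equation}
The first bound holds because $u_i$ is a linear combination of the forms $\nu\cdot u$, $\nu\in\mathcal B$. For the second, order $\mathcal B$ by increasing $|\nu\cdot u|$. Gaussian elimination replaces each $\nu$ by an integer combination $\nu'$ of $\nu$ and its predecessors, so that the first nonzero entries of the vectors $\nu'$ occupy distinct positions. These positions exhaust $B$. Moreover $|\nu'\cdot u|\lesssim|\nu\cdot u|$, and $|\nu'|_\infty\le M'$ if $M'$ is large.

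\textbf{3.} We claim that for $l\le n$ both $Q_l$ and $S_l$ are finite sums of terms $c(u)e^{i\nu\cdot\ph}$, each depending only on the bonds of an interval $B$, with
\[
|\partial_r^\alpha c|\lesssim K^{2-2l-|\alpha|}\sigma_{B'}\ \text{ in }Q_l,\qquad|\partial_r^\alpha c|\lesssim K^{1-2l-|\alpha|}\sigma_B\ \text{ in }S_l.
\]
Here $B$ is the set of bonds whose potentials enter the term, and either $B'=B$, or $B'=B\setminus\{i\}$ for some $i$ with $\nu_i\ne0$.

This holds for $Q_1=V$, with $B'=\emptyset$. The claim for $Q_l$ implies the claim for $S_l$, because in the second case $\nu$ completes any basis of $\R^{B'}$ to a basis of $\R^B$. Also $\{H_0,S_l\}=Q_l-Z_l$ has the same form as $Q_l$. Hence each term of $Q_{l+1}$ is obtained from a term of this form, of lower order, by brackets with terms of $S$. A bracket with a term of $S_p$ on the interval $B_1$ vanishes unless $B\cup B_1$ is an interval, and it contributes a factor $K^{-2p}\sigma_{B_1}$. If $i\notin B_1$, it does not change $\nu_i$. The claim follows.

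\textbf{4.} For $l\ge1$, $P_{k,l}$ is a sum of iterated brackets of $\Pi_k$ with terms of $S$. Let $B$ be the union of their intervals. Such a bracket is $O(K^{1-2l}\sigma_B)$. Derivatives in $\theta$ preserve this bound, and each derivative in $r$ gains a factor $K^{-1}$. With \eqref{eq:rem}, this gives (a). For $k\ge2$ a bracket depends on $(r_1,\theta_1)$ only if $1\in B$. By \eqref{eq:sigma} this gives the first bound in (b), and the second one if $m=2$ or $d_2\le C_0K$.

Suppose that, near some point, $\Pi_k$ does not depend on $r_1,\dots,r_j$. Taking the brackets one at a time, we see that in a nonzero term the set $B\cap\{1,\dots,j\}$ is either empty or an interval ending at $j$. If $d_2\ge C_0K$ and $k\ge3$, then Lemma~\ref{lem:flat} allows $j=2$, and \eqref{eq:sigma} completes the proof of (b).

If also $d_3\ge C_0K$ and $k\ge4$, we may take $j=3$. Moreover, $\Pi_k$ then agrees locally with the function built from the vectors $\nu$ with $\nu_1=\nu_2=\nu_3=0$. Let $P_k^+$ be constructed from that function, with $V_1,V_2,V_3$ replaced by zero. Every term of $P_k-P_k^+$ has $3\in B$, and every term that depends on $(r_1,\theta_1)$ has $\{1,2,3\}\subset B$. So (c) follows from \eqref{eq:sigma}. For $d_3\le C_0K$, (c) follows from (a) and (b).
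\end{proof}

\subsection{Return to real velocities}

For $F$ holomorphic on $\{\im r_1\ge K\}$ and real $r_1$, let $F^y$ be the value of $F$ at $r_1+iy$. Put
\[
F^\flat=\re(2F^K-F^{2K}),\qquad\cG F=\tfrac12\partial F^\flat-2K\re\int_K^{2K}\partial_{\theta_1}F^y\,dy.
\]
We have $A(F^y)=(AF)^y-iy\,\partial_{\theta_1}F^y$ and $\partial_yF^y=i\partial F^y$. Hence
\begin{equation}\label{eq:flat}
LF^\flat=(AF)^\flat+\partial\cG F,\qquad|\cG F|+|\partial F^\flat|\lesssim K^2\max_{K\le y\le2K}(DF)^y.
\end{equation}
Thus the complex shift costs only a derivative in $r_1$, which Lemma~\ref{lem:LZ} controls.

Next we construct cutoffs that are almost conserved. Let $K$ be large and $\ell\ge K^2$. Let $\Lambda=\Lambda_0$ be a constant not less than $K^2$, or else let
\begin{equation}\label{eq:Lambda}
\Lambda=(K^4+(P_3-P_4)^2)^{1/2},\qquad\Lambda_0=(K^4+u_3^2)^{1/2}.
\end{equation}
With $U_j=P_j-P_{j+1}=u_j+O(K)$, define $\Psi=\psi\chi$, where
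\[
\psi=\frac{\Lambda^2}{(\Lambda-iU_1)^2},\qquad\chi=1-\prod_{\nu\in\mathcal N_2}\frac{(\nu\cdot U)^{2n}}{\ell^{2n}+(\nu\cdot U)^{2n}}\ \ (m=3),\qquad\chi=1\ \ (m=2).
\]

\begin{lemma}\label{lem:cut}
Let $\Delta$ be holomorphic on $\{\im r_1\ge K\}$, with $|\Delta|\lesssim K$ and $|A\Delta|\lesssim\gamma$, where $\gamma$ is a continuous function that does not depend on $r_1$. Then $(A(\Psi\Delta))^\flat=\partial G$ for a continuous $G$ with
\begin{equation}\label{eq:cutA}
|G|\lesssim(\gamma+K^{1-2n})\Lambda_0^2\,w,\qquad w=\frac{\ell}{(\ell+d)(\Lambda_0+|u_1|)}.
\end{equation}
Moreover, with $q=(K+d)/(\ell+d)$, on $\{\im r_1\ge K\}$ we have
\begin{equation}\label{eq:cutD}
D((1-\Psi)\Delta)\lesssim(q^{2n}+w|u_1|)\,D\Delta+\Big(w+\frac{q^{2n-1}}{(\ell+d)|u_1|}\Big)|\Delta|.
\end{equation}
\end{lemma}

\begin{proof}
In the half-plane, $|\Lambda-iU_1|\asymp\Lambda_0+|u_1|$, and $\im(\nu\cdot U)/\ell=O(1/K)$ for $\nu\in\mathcal N_2$. So $\Psi$ is holomorphic. Regarding $\psi$ and $\chi$ as functions of $P=(P_1,\dots,P_N)$, we have
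\begin{gather*}
|\psi|\lesssim\frac{\Lambda_0^2}{(\Lambda_0+|u_1|)^2},\qquad|1-\psi|\lesssim\frac{|u_1|}{\Lambda_0+|u_1|},\qquad|\nabla_P\psi|\lesssim\frac{\Lambda_0}{(\Lambda_0+|u_1|)^2},\\
|\chi|\lesssim\frac\ell{\ell+d},\qquad|1-\chi|\lesssim q^{2n},\qquad|\nabla_P\chi|\lesssim\frac{q^{2n-1}}{\ell+d}.
\end{gather*}
Since $\chi$ does not involve $P_1$, these bounds and Proposition~\ref{prop:P} give \eqref{eq:cutD}. They also give
\[
|A(\Psi\Delta)|\lesssim(\gamma+K^{1-2n})\,\frac\ell{\ell+d}\,\frac{\Lambda_0^2}{(\Lambda_0+|u_1|)^2}.
\]
By Cauchy's theorem, $A(\Psi\Delta)$ has integral zero along every horizontal line in the half-plane. Its primitive from $-\infty$ therefore equals its primitive from $+\infty$, and \eqref{eq:cutA} follows.
\end{proof}

Finally, we record how to cut a single fast bond $j\ge2$. Let $p=u_j/(1+u_j^2)$, and let $\tilde V_j$ be a periodic primitive of $V_j$. Let $\pi_j$ be the map that adds $(pV_j,p^2\tilde V_j)$ to $(r_j,\theta_j)$ and subtracts it from $(r_{j+1},\theta_{j+1})$. It commutes with translations of $r_1$ and $\theta_1$, and $\pi_j-\mathrm{id}=O(\jb{u_j}^{-1})$. Let $A^\circ$ be the operator $A$ with $V_j$ deleted. Since $1-pu_j$ and $Ap$ are $O(\jb{u_j}^{-2})$, differentiation of the new variables gives
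\begin{equation}\label{eq:pi}
A(f\circ\pi_j)=(A^\circ f)\circ\pi_j+O\big(\jb{u_j}^{-2}\,|\nabla f|\circ\pi_j\big).
\end{equation}

\section{Upper bounds on $r_k$}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For $k\le\min(N,4)$ and $\e>0$, w.h.p.\ $\rho_k\le t^{2^{-k}+\e}$.
\end{proposition}

\begin{proof}
Let $K=t^\delta$ with a small $\delta>0$, and choose $n$ with $K^{3-2n}\le t^{-2}$. For $k\ge2$ the function $r_k(s)$ is uniformly Lipschitz, so it is enough to bound it at integer times.

\textbf{1.} Apply \eqref{eq:ito} and \eqref{eq:flat} to $P_k^\flat=r_k+O(K)$. Proposition~\ref{prop:P}(b) and Corollary~\ref{cor:mu} give
\[
\rho_2\lesssim K^2\sqrt{(1+T_1)\log t},\qquad\rho_3\lesssim K^3\sqrt{(T_2+\rho_3\log t)\log t}.
\]
With Proposition~\ref{prop:occ}, this proves the cases $k=2,3$. The case $k=1$ follows because $d\sum_jr_j=dW$.

\textbf{2.} Let $k\ge4$. The function $P_k$ is not good enough now, since it is too sensitive to the noise on resonances such as $r_2=r_4$. The function $P_k^+\circ\pi_3$ does not feel the noise, but it is not conserved well enough to survive a long excursion of $r_1$. We use the first for large $|u_1|$ and the second for small $|u_1|$.

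Take $\Psi$ with $m=3$, $\ell=K^2$ and $\Lambda$ as in \eqref{eq:Lambda}, and put
\[
\Delta=P_k-P_k^+\circ\pi_3,\qquad F=P_k-\Psi\Delta=P_k^+\circ\pi_3+(1-\Psi)\Delta.
\]
Then $F=r_k+O(K)$, $D\Delta=DP_k$ and $DF=D((1-\Psi)\Delta)$. Define
\[
\mu=\frac1{d_1d_2d_3}+\frac1{d_2(\jb{u_3}+|u_1|)}.
\]
Where $d_2\ge C_0K$, we have $|\Delta|\lesssim K^2/d_3$, and \eqref{eq:cutD} with Proposition~\ref{prop:P}(c) gives $DF\lesssim K^4/(d_1d_2d_3)$. Where $d_2\le C_0K$, we have $q\lesssim1/K$ and $D\Delta\lesssim1/|u_1|$, so $DF\lesssim K/(\Lambda_0+|u_1|)+K^{-2n}$. In both cases $DF\lesssim K^4\mu+K^{-2n}$.

By \eqref{eq:pi}, Lemma~\ref{lem:cut} applies with $\gamma=\jb{u_3}^{-2}+K^{-2n}$. Also $\jb{u_3}^{-2}\Lambda_0^2\lesssim K^4$. Thus
\[
LF^\flat=\partial G+O(K^{-2n}),\qquad|G|+|\partial F^\flat|\lesssim K^6\mu+K^{3-2n}\jb{u_3}.
\]
Along the trajectory the last term is $O(1/t)$. By \eqref{eq:ito},
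\begin{equation}\label{eq:rho4}
\rho_4\lesssim K^6\sqrt{(1+\I[\mu^2])\log t}.
\end{equation}

\textbf{3.} It remains to bound $\I[\mu^2]$. Corollary~\ref{cor:mu} and Lemma~\ref{lem:transport} with $j=3$, $\omega=1$, $\Lambda=\jb{z_3}$ give
\[
\I[(d_1d_2d_3)^{-2}]\lesssim\I[\kappa_2d_3^{-2}]+\rho_3\log t\lesssim T_3+\rho_3\log t.
\]
Next apply Lemma~\ref{lem:transport} with $j=1$, $\omega=d_2^{-2}\jb{u_3}^{-1}$, $\Lambda=\jb{u_3}$, and then with $j=2$, $\omega=\jb{u_3}^{-1}$, $\Lambda=\jb{z_2}$. We get
\[
\I\big[d_2^{-2}(\jb{u_3}^2+u_1^2)^{-1}\big]\lesssim\I[\kappa_2\jb{u_3}^{-1}]+\rho_3\log t.
\]
Let $R=t^{1/8+\e}$, so that $\rho_3\le R$ w.h.p. On this event we may replace $\jb{u_3}^{-1}$ by $\jb{u_3}^{-1}\jb{u_3/R}^{-2}$. The lemma with $j=3$, $\omega=\log t$, $\Lambda=R$ then bounds the last integral by $C(T_3\log t+R\log^2t)$. Hence $\I[\mu^2]\lesssim R\log^2t$, and \eqref{eq:rho4} completes the proof if $\delta$ is small.
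\end{proof}

\begin{corollary}\label{cor:rec}
Let $N\le5$, let $Y$ be the relative process, and let $\mathcal K$ be a bounded Borel set. For almost every starting point in $\mathcal K$, almost surely, $Y(i)\in\mathcal K$ for infinitely many integers $i$.
\end{corollary}

\begin{proof}
Let $\mathbf Q$ be the shift invariant path measure with Lebesgue initial distribution. Let $\mathcal W_i$ be the event that $i$ is the last integer time at which $Y\in\mathcal K$. These events are disjoint and have the same finite measure $c$. Let $\mathcal R$ be the box $\{|u_j|\le t^{2^{-j}+\e},\ j<N\}$, whose volume is $O(t^{15/16+4\e})$. If $c>0$, then Proposition~\ref{prop:upper} and shift invariance give $\mathbf Q(\mathcal W_i,\ Y(t)\in\mathcal R)\ge c/2$ for large $t$ and all $i\le t$. Summing over $i$, we get $ct/2\le|\mathcal R|$, which is impossible for small $\e$.
\end{proof}

\section{Martingale approximation of $r_2$ and $r_3$}\label{sec:approx}

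The estimates so far would allow a drift that pushes $u_m$ away from zero, like the drift of a Bessel process. To exclude it we make the function $G$ in \eqref{eq:ito} small. Put $\omega_a(y)=a^2/(a^2+y^2)$, and write $\omega_a$ for $\omega_a(u_m)$. From now on $\delta=10^{-3}$.

\begin{proposition}\label{prop:approx}
Let $m\in\{2,3\}$, $m<N$ and $\eta>0$. There are real functions $F,G,h$ with
\[
LF=\partial G+h,\qquad|F-r_m|\le C_\eta t^\delta,\qquad|h|\le C_\eta(\kappa_m+1/t),
\]
such that for each $a\in[t^\delta,t]$, w.h.p.,
\[
\I[G^2\omega_a]\le\eta\,\I[\kappa_{m-1}\omega_a]+t^{2^{-m}+10\delta},\qquad
\I[(\partial F)^2\omega_a]\le C_\eta\I[\kappa_{m-1}\omega_a]+t^{2^{-m}+10\delta}.
\]
\end{proposition}

We begin with the chain formed by the first $m$ rotors alone. Its objects carry a bar. Let $\mathcal D$ be the space of real test functions of its relative variables. The next lemma is in the spirit of Kipnis and Varadhan \cite{KV}. Its first part is an instance of the algebraic solvability of underdetermined equations \cite{Gr}.

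\begin{lemma}\label{lem:KV}
Every $h\in\mathcal D$ with integral zero can be written as $h=\bar Lf+\partial g$ with $f,g\in\mathcal D$. The $L^2$ norm of $g$ can be made arbitrarily small.
\end{lemma}

\begin{proof}
Let $\mathcal E=\bar L\mathcal D+\partial\mathcal D=\bar A\mathcal D+\partial\mathcal D$. Call a vector field \emph{solvable} if it maps $\mathcal D$ into $\mathcal E$. The field $\partial$ is solvable, and if $E$ is solvable, so is $[E,\bar A]$. By \eqref{eq:brackets}, $\partial_{\ph_1}$ is solvable. If $m=3$, so is $V_1''\partial_{u_2}$. In that case, given $f\in\mathcal D$, put $f_*=V_1''\int f\,d\ph_1\big/\int(V_1'')^2d\ph_1$. The function $\partial_{u_2}f-V_1''\partial_{u_2}f_*$ has mean zero in $\ph_1$, so it lies in $\partial_{\ph_1}\mathcal D$. Hence $\partial_{u_2}$ and $\partial_{\ph_2}$ are solvable. A test function with integral zero is the divergence of a compactly supported field, and the first claim follows. All these steps can be made linear and continuous in $h$.

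It follows that the convex symmetric set $\mathcal C=\{\bar Lf+\partial g:\|g\|_{L^2}<\eta\}$ is a neighborhood of zero in the space of test functions with integral zero. Suppose that it misses some $h$ in this space. The Hahn--Banach theorem gives a distribution $v$ that is bounded on $\mathcal C$ and satisfies $v(h)\ne0$. Then $\bar L^*v=0$ and $\partial v\in L^2$. We show that $\partial v=0$, which contradicts the first claim.

By hypoellipticity $v$ is smooth. After the reflection $u\mapsto-u$ it satisfies $\bar Lv=0$, so $v(Y(s))$ is a local martingale. Let $\mathcal K=\{|u|\le R\}$, and let $s_1<s_2<\dots$ be the integer return times to $\mathcal K$, which are finite by Corollary~\ref{cor:rec}. The chain $Y(s_i)$ preserves Lebesgue measure on $\mathcal K$. By Kac's formula,
\[
c:=\int_{\mathcal K}\E_y\int_0^{s_1}(\partial v)^2(Y(s))\,ds\,dy\le\|\partial v\|_{L^2}^2<\infty.
\]
So for every $i$,
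\[
ic=\int_{\mathcal K}\E_y\big(v(Y(s_i))-v(y)\big)^2dy\le4|\mathcal K|\max_{\mathcal K}v^2.
\]
Thus $c=0$, and by continuity $\partial v=0$ on $\mathcal K$. Since $R$ is arbitrary, $\partial v=0$.
\end{proof}

The lemma is not quantitative, so it can only be applied to a function that does not depend on $t$. We therefore connect the scale $K=t^\delta$ to a fixed scale.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
\textbf{1.} Fix $n=1/\delta$. Let $K_0$ be a large constant, and let $K_i=2^iK_0$ for $0\le i\le I$, where $t^\delta\le K_I<2t^\delta$. A subscript $i$ on $\flat$, $\cG$ or $\Psi$ refers to the choice $K=K_i$, $\ell=\ell_i=K_i^{10}$, $\Lambda=\ell_i^2$. Let $F_i$ be the function $P_m$ at scale $K_i$. Let $F_{-1}=\bar P_m\circ\pi_m$, where $\bar P_m$ is taken at scale $K_0$. Put $\Delta_i=F_i-F_{i-1}$ and
\[
F_*=F_{-1}^{\flat_0}+\sum_{i=0}^I\big((1-\Psi_i)\Delta_i\big)^{\flat_i}=r_m+O(t^\delta).
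\]
We use the same $M'$ for both chains, so that $d_j\lesssim\bar d_j$. Proposition~\ref{prop:P} and \eqref{eq:pi} give, on $\{\im r_1\ge K_i\}$,
\[
|\Delta_i|\lesssim K_i,\qquad D\Delta_i\lesssim\min\Big(\frac1{|u_1|},\frac{K_i}{d_1d}\Big),\qquad|A\Delta_i|\lesssim K_i^{-2n}+\mathbf 1_{i=0}\jb{u_m}^{-2}.
\]
By \eqref{eq:cutD}, $D((1-\Psi_i)\Delta_i)\lesssim K_i^2\mu_{\ell_i}$.

\textbf{2.} By \eqref{eq:flat} and summation by parts,
\begin{align*}
LF_*={}&\partial\cG_0F_{-1}+\sum_{i=0}^I\partial\cG_i\big((1-\Psi_i)\Delta_i\big)-\sum_{i=0}^I\big(A(\Psi_i\Delta_i)\big)^{\flat_i}\\
&+\sum_{i=0}^{I-1}\big((AF_i)^{\flat_i}-(AF_i)^{\flat_{i+1}}\big)+(AF_I)^{\flat_I}.
\end{align*}
The last term is $O(1/t)$. Each term of the three sums has a primitive in $r_1$, which we bound as follows. In the first sum the primitive is $O(K_i^4\mu_{\ell_i})$, by \eqref{eq:flat}. In the second it is $O((1+\mathbf 1_{i=0}\ell_0^4\jb{u_m}^{-2})\mu_{\ell_i})$, by \eqref{eq:cutA}. A term of the third sum equals $\re(2e^{K_i}-3e^{2K_i}+e^{4K_i})$, where $e^y$ stands for $(AF_i)^y$. This combination annihilates affine functions of $y$, so it is the integral of $\partial_y^2e^y=-\partial^2e^y$ against a kernel of mass $O(K_i^2)$. By Proposition~\ref{prop:P}(b), it has a primitive of size $O(K_i^{3-2n}\mu_1)=O(\mu_{\ell_i})$.

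Next, $\cG_0F_{-1}=\bar G\circ\pi_m$, where $\bar G=\cG_0\bar P_m$ does not depend on $t$ and
\[
|\bar G|\lesssim K_0^3\min\big(\jb{u_1}^{-1},(\bar d_1\bar d)^{-1}\big).
\]
Multiply $\bar G$ by a cutoff that equals $1$ on the compact set $\{|u_1|\le\ell_0^2,\ \bar d\le\ell_0\}$. We obtain $G_c\in\mathcal D$ with $|\bar G-G_c|\circ\pi_m\lesssim K_0^3\mu_{\ell_0}$. By Lemma~\ref{lem:KV}, $\partial G_c=\bar Lf+\partial g$ with $\|g\|_{L^2}^2\le1/K_0$. Put $F=F_*-f\circ\pi_m$. By \eqref{eq:pi}, $LF=\partial G+h$ with $h$ as required, and
\begin{align*}
|G|&\le|g|\circ\pi_m+C\sum_iK_i^4\mu_{\ell_i}+C(K_0)\mu_1\jb{u_m}^{-2},\\
|\partial F|&\le C\sum_iK_i^4\mu_{\ell_i}+C(K_0)\mu_1.
\end{align*}

\textbf{3.} By the Cauchy--Schwarz inequality and Corollary~\ref{cor:mu},
\[
\I\Big[\Big(\sum_iK_i^4\mu_{\ell_i}\Big)^2\omega_a\Big]\lesssim\sum_iK_i^9\,\I[\mu_{\ell_i}^2\omega_a]\lesssim K_0^{-1}\I[\kappa_{m-1}\omega_a]+t^{9\delta}\rho_m\log t.
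\]
The same corollary gives $\I[\mu_1^2\jb{u_m}^{-4}]\lesssim T_m+\rho_m\log t$ and $\I[\mu_1^2\omega_a]\lesssim\I[\kappa_{m-1}\omega_a]+\rho_m\log t$.

To treat $g$, use Lemma~\ref{lem:KV} to write $g^2-c\,\zeta_{m-1}=\bar Lf_1+\partial g_1$, where $0\le c\lesssim1/K_0$. Since $|A\omega_a|\lesssim\omega_a/a$ and $\partial\omega_a=0$, \eqref{eq:pi} gives
\[
\omega_a\,(g^2-c\,\zeta_{m-1})\circ\pi_m=L(\omega_a\,f_1\circ\pi_m)+\partial(\omega_a\,g_1\circ\pi_m)+O(\kappa_m+\kappa_{m-1}\omega_a/a),
\]
with a constant that depends on $K_0$. By \eqref{eq:ito},
\[
\I[(g\circ\pi_m)^2\omega_a]\le\Big(\frac C{K_0}+\frac{C(K_0)}a\Big)\I[\kappa_{m-1}\omega_a]+C(K_0)\Big(T_m+\sqrt{(1+T_{m-1})\log t}\Big).
\]
Choose $K_0$ large in terms of $\eta$. Propositions~\ref{prop:occ} and~\ref{prop:upper} bound the terms that do not contain $\omega_a$, and the proof is complete.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

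The last ingredient is a lower bound on the clocks.

\begin{lemma}\label{lem:lower}
For $0\le m\le\min(N-1,3)$ and $\e>0$, w.h.p.\ $T_m\ge t^{2^{-m}-\e}$.
\end{lemma}

\begin{proof}
We use induction on $m$, starting from $T_0=t$. We may assume $\e<\delta$. Put
\[
R=t^{2^{-m}},\qquad a=Rt^{-\e},\qquad b=R^{2/3}.
\]
For $m\ge2$ take $F,G,h$ from Proposition~\ref{prop:approx}, with $\eta\in(0,1)$ to be chosen. For $m=1$ take $F=\sum_jr_j$ and $G=h=0$; the two integral bounds of that proposition are then trivial. By Proposition~\ref{prop:upper}, $\|F-r_m\|+\|F-u_m\|\le b$ w.h.p. By the induction hypothesis and Proposition~\ref{prop:occ}, w.h.p.\ there is $s\le t$ with $|F(X(s))|\ge Rt^{-\e/4}$. For $m\ge2$ we can take $s$ to be an integer.

Let $f(y)=\log(a+\sqrt{b^2+y^2})$. At such a time $s$,
\begin{equation}\label{eq:gain}
f(F(X(s)))-f(F(X(0)))\ge\tfrac34\e\log t-O(1).
\end{equation}
We have $f''=q-(f')^2$, where $0\le q(y)\le\omega_b(y)/(ab)$, and $f'(y)^2\le\omega_a(y)/a^2$. With $f'$, $f''$ and $q$ evaluated at $F$,
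\begin{align}
L(f(F))&=\partial(f'G)+f''\big(\tfrac12(\partial F)^2-G\,\partial F\big)+f'h\notag\\
&\le\partial(f'G)-\tfrac14(f'\partial F)^2+(f'G)^2+q\,\big(G^2+(\partial F)^2\big)+|h|/a.\label{eq:log}
\end{align}

Consider the event $T_m\le a$, intersected with the events of high probability used so far and below. For $c\in\{a,b\}$, Lemma~\ref{lem:transport} with $\omega=\Lambda=c$ gives
\[
\I[\kappa_{m-1}\omega_c]\lesssim cT_m+c^2\log t.
\]
Also $\omega_c(F)\lesssim\omega_c(u_m)$ along the trajectory. Since $Rt^{10\delta}\le ab$ and $b\log t\le a$, we obtain, for large $t$,
\[
\I[(f'G)^2]\le C\eta\log t,\qquad\I\big[q\,(G^2+(\partial F)^2)+|h|/a\big]\le C_\eta,
\]
where $C$ does not depend on $\eta$. By Lemma~\ref{lem:LZ}, the integral of $\partial(f'G)$ up to time $s$ is at most $C\sqrt\eta\log t$.

Let $M_s=\int_0^sf'\partial F\,dW$, and let $Q_s$ be its quadratic variation. If $\eta$ is small, then It\^o's formula, \eqref{eq:gain} and \eqref{eq:log} give
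\[
M_s-\tfrac14Q_s\ge\big(\tfrac34\e-C\sqrt\eta\big)\log t-C_\eta\ge\tfrac12\e\log t.
\]
Since $\exp(M_s/2-Q_s/8)$ is a positive supermartingale, the probability that this happens at some time is at most $t^{-\e/4}$. Hence $T_m>a$ w.h.p.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sync}]
Proposition~\ref{prop:upper} gives the upper bounds on $\|r_k\|$ w.h.p. Lemma~\ref{lem:lower} and the third bound of Proposition~\ref{prop:occ} give $\|r_k\|\ge t^{2^{-k}-\e}$ w.h.p.\ for $k\le\min(N,4)$. Since $\I[\zeta_j]\le\tau_j(t)\lesssim T_j$, Proposition~\ref{prop:occ} and Lemma~\ref{lem:lower} also give the bounds on $\tau_j(t)$ w.h.p.

All these quantities are nondecreasing in $t$. The Borel--Cantelli lemma along $t=2^i$ therefore proves both theorems for initial laws with a bounded, compactly supported density. So they hold for Lebesgue almost every initial point. For an arbitrary initial point, the law of $X(1)$ is absolutely continuous, and the statements are not affected by a shift of time by one. The Markov property completes the proof.
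\end{proof}

\end{document}
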